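# A short proof of the convergence of the smoothed log-concave maximum likelihood estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Samworth (2013) showed that the smoothed log-concave maximum likelihood estimator on $\mathbb R^d$ converges almost surely in exponentially weighted norms, whether or not the model is correctly specified. Their argument rests on the Wasserstein continuity of the log-concave approximation and on a convergence theorem for log-concave densities. We give a short proof of the full result that assumes neither. The main step is an inequality for non-negative convex functions, which yields a Kullback–Leibler bound for a power of the estimator. This step needs no uniform bounds on the estimator and no extraction of subsequences. The consistency of the trace test of log-concavity follows as well.

## 1 Introduction

The log-concave maximum likelihood estimator requires no tuning parameters, but it has ridges and vanishes outside the convex hull of the data. Dümbgen and Rufibach (2009) for $d=1$, and Chen and Samworth (2013) in general, removed these features by convolving it with the Gaussian density that restores the sample covariance matrix. The main asymptotic result of the latter paper, its Theorem 2, identifies the almost sure limit of the smoothed estimator under a second moment condition.

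The published proof is brief because it cites Theorem 2.15 of Dümbgen, Samworth and Schuhmacher (2011), which gives total variation convergence of the unsmoothed estimator, and Proposition 2 of Cule and Samworth (2010), which strengthens the mode of convergence. The known routes to the first of these results all begin by controlling the shape of the estimator:

(a) Cule and Samworth (2010), who assume that the data have a density, bound the estimator above everywhere and below on compact sets. They then apply a uniform law of large numbers over convex sets.

(b) Dümbgen et al. (2011) use level set estimates to extract convergent subsequences of log-densities. They identify the limit through Lipschitz approximation and Skorokhod's representation theorem.

(c) Barber and Samworth (2021) obtain a stronger, quantitative conclusion. They prove a reverse first moment inequality, combine it with bounds of Lovász and Vempala (2007) to find a ball on which the estimator is comparable to its maximum, and use this ball to estimate the mass added by Lipschitz majorisation.

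The proof given here dispenses with this stage. For a non-negative convex function, the error made by changing the underlying distribution can be absorbed into a *factor* $t$ close to one, which does not depend on the function. Multiplying a log-density by $t$ changes the normalised density by at most $2(1-t^d)$ in $L_1$, whatever its shape. Pinsker's inequality then completes the argument.

Section 2.1 gives the definitions and lists the facts we take as known. The theorem is stated in Section 2.2 and its three ingredients in Section 2.3. Section 3 treats the trace test. The Appendix contains the proofs.

The closest earlier argument is that of Barber and Samworth (2021), who also bound Kullback–Leibler divergences by means of first-order optimality conditions. These conditions, and the use of Lipschitz approximations, come from Dümbgen et al. (2011); see Koenker and Mizera (2010) for the related entropy duality. The dilation bound on the integral of a power of a log-concave density is standard, and Bobkov and Madiman (2011) give inequalities of this type. What appears to be new is Proposition 3 below and its combination with that bound. Other consistency results are due to Pal, Woodroofe and Meyer (2007) and Takazawa and Sei (2025), and Samworth (2025) surveys the area.

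## 2 The smoothed log-concave maximum likelihood estimator

### 2.1 Definition and basic properties

For $r=1,2$, let $\mathcal P_r$ consist of the distributions on $\mathbb R^d$ that have a finite $r$th moment and are not concentrated on a hyperplane. Let $\mathcal F$ be the class of upper semi-continuous log-concave densities. For $P\in\mathcal P_1$, the functional $f\mapsto\int\log f\,dP$ has a unique maximiser $f^*$ over $\mathcal F$, and the maximum is finite (Dümbgen et al., 2011, Theorem 2.2). We call $f^*$ the *log-concave approximation* to $P$. This existence statement is needed to formulate the theorem, and it is the only result about $f^*$ that we assume.

Write $d_r(P,Q)=\inf\{\mathbb E\|X-Y\|^r\}^{1/r}$, where the infimum is over couplings of $X\sim P$ and $Y\sim Q$. Thus $|\int v\,d(P-Q)|\le L\,d_1(P,Q)$ when $v$ is $L$-Lipschitz. Besides Pinsker's inequality, $\int|g-h|\le\{2\int g\log(g/h)\}^{1/2}$ for densities $g$ and $h$, we use four standard facts.

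- **(F1)** Each log-concave density $f$ satisfies $f(x)\le e^{-a\|x\|+b}$ for some $a>0$ and $b\in\mathbb R$ (Cule and Samworth, 2010, Lemma 1). Hence each $f\in\mathcal F$ attains its maximum, and $f\log f$ and $f^s$, for $s>0$, are integrable.
- **(F2)** A lower semi-continuous convex function $\mathbb R^d\to(-\infty,\infty]$ is a supremum of affine functions (Rockafellar, 1997, Theorem 12.1). By Lindelöf's lemma, countably many suffice.
- **(F3)** The convolution of two log-concave densities is log-concave (Prékopa, 1973).
- **(F4)** If $P$ has a finite $r$th moment, the empirical distribution of an independent sample from $P$ converges to $P$ in $d_r$ almost surely (Bickel and Freedman, 1981, Lemma 8.4).

The following optimality conditions are in Remark 2.3 of Dümbgen et al. (2011). We include their short proof.

**Proposition 1.** *Let $P\in\mathcal P_1$ have log-concave approximation $f^*$. Then*

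*(a) $\int vf^*\le\int v\,dP$ for every convex $v:\mathbb R^d\to\mathbb R$ that is Lipschitz or non-negative;*

*(b) $\int f^*\log f^*\le\int\log f^*\,dP$.*

Taking $v(x)=\pm u^Tx$ shows that $f^*$ and $P$ have the same mean $\mu$. If $P\in\mathcal P_2$, taking $v(x)=\{u^T(x-\mu)\}^2$ shows that their covariance matrices, $\Sigma^*$ and $\Sigma$ respectively, have a non-negative definite difference $A^*=\Sigma-\Sigma^*$. With $Z\sim N_d(0,I)$, define the density
$$
f^{**}(x)=\{f^**N_d(0,A^*)\}(x)=\mathbb E f^*\bigl(x-(A^*)^{1/2}Z\bigr).
$$
The matrix $A^*$ may be singular.

Now let $X_1,X_2,\ldots$ be independent with distribution $P_0\in\mathcal P_1$, and let $\mathbb P_n$ be the empirical distribution of the first $n$ observations. When $\mathbb P_n\in\mathcal P_1$, its log-concave approximation is the maximum likelihood estimator $\hat f_n$. Let $\tilde\Sigma$ be the covariance matrix of $\hat f_n$, and let $\hat\Sigma$ be the sample covariance matrix with divisor $n-1$. The smoothed estimator is
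$$
\tilde f_n=\hat f_n*N_d(0,\hat A),\qquad \hat A=\hat\Sigma-\tilde\Sigma .
$$
By Proposition 1(a), $\hat A-\hat\Sigma/n$ is non-negative definite. Hence $\hat A$ is positive definite, and $\tilde f_n$ is log-concave by (F3).

### 2.2 Theoretical performance

The result to be proved is Theorem 2 of Chen and Samworth (2013).

**Theorem 2.** *Let $P_0\in\mathcal P_2$, and construct $f^{**}$ from $P_0$ as above. Let $a_0>0$ and $b_0\in\mathbb R$ satisfy $f^{**}(x)\le e^{-a_0\|x\|+b_0}$ for all $x$. With probability one, $\tilde f_n$ is defined for all large $n$ and, for every $a<a_0$,*
$$
\int_{\mathbb R^d}e^{a\|x\|}|\tilde f_n(x)-f^{**}(x)|\,dx\to0 .
$$
*If $f^{**}$ is continuous, then also $\sup_{x}e^{a\|x\|}|\tilde f_n(x)-f^{**}(x)|\to0$ with probability one.*

The distribution $P_0$ need not have a density. The three results behind the theorem, stated next, are all deterministic.

### 2.3 Properties of log-concave approximations

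Let $P\in\mathcal P_1$ have log-concave approximation $f^*$, and let $U$ be the interior of the convex set $\{f^*>0\}$. The boundary of a convex set is null, so $\int_Uf^*=1$. For a non-empty compact set $K\subset U$, put
$$
c_K=\min_{y\in K,\ \|u\|=1}\int_{\mathbb R^d}\{u^T(x-y)\}_+\,f^*(x)\,dx .
$$
The integral is positive and continuous in $(y,u)$, so $c_K>0$.

The key step is that Proposition 1(a) survives a perturbation of $P$, at the cost of a truncation and a factor close to one.

**Proposition 3.** *If $d_1(P,Q)<c_K$, then every lower semi-continuous convex function $w:\mathbb R^d\to[0,\infty]$ satisfies*
$$
\int w\,dQ\ \ge\ \Bigl(1-\frac{d_1(P,Q)}{c_K}\Bigr)\int_K wf^* .
$$

The reason is the familiar fact that a non-negative convex function can be steep on $K$ only if its integral is large. Since the factor does not depend on $w$, we may apply the inequality to $w=\log(\max\hat f_n/\hat f_n)$ without knowing anything more about $\hat f_n$. This leads to a new proof of the total variation assertion in Theorem 2.15 of Dümbgen et al. (2011).

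**Theorem 4.** *Let $P\in\mathcal P_1$ and $d_1(Q_n,P)\to0$. Then $Q_n\in\mathcal P_1$ for large $n$, and the log-concave approximations $f_n$ to $Q_n$ satisfy $\int|f_n-f^*|\to0$.*

The last ingredient is the special case of Proposition 2(c) of Cule and Samworth (2010) in which the densities already converge in $L_1$; see also Schuhmacher, Hüsler and Dümbgen (2011). Our proof keeps Cule and Samworth's use of reflection and of concavity along lines. Starting from $L_1$ convergence removes the need for their differentiation argument and case analysis.

**Proposition 5.** *Let $g$ be a density with $g(x)\le e^{-a_0\|x\|+b_0}$ for all $x$, where $a_0>0$. Let $g_n$ be log-concave densities with $\int|g_n-g|\to0$. Then $\int e^{a\|x\|}|g_n(x)-g(x)|\,dx\to0$ for every $a<a_0$. If $g$ is continuous, then also $\sup_xe^{a\|x\|}|g_n(x)-g(x)|\to0$.*

## 3 The trace test of log-concavity

For $P\in\mathcal P_1$, let
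$$
\tau(P)=\int\|x\|^2\,dP(x)-\int\|x\|^2f^*(x)\,dx\in[0,\infty].
$$
Then $\tau(P)=\operatorname{tr}(A^*)$ for $P\in\mathcal P_2$, and $\operatorname{tr}(\hat A)=\tau(\mathbb P_n)+\operatorname{tr}(\hat\Sigma)/n$. The trace test of Chen and Samworth (2013) draws $B$ samples of size $n$ from $\hat f_n$ and computes the analogues $\hat A_{n1},\ldots,\hat A_{nB}$ of $\hat A$. It rejects log-concavity when $\operatorname{tr}(\hat A)$ ranks high among their traces. The results above also give Theorems 5 and 7 of that paper, in the following form.

**Corollary 6.** *Let $P_0\in\mathcal P_1$.*

*(a) $P_0$ has a log-concave density if and only if $\tau(P_0)=0$.*

*(b) If $\tau(P_0)>0$, then for each fixed $B$, $\mathbb P\{\operatorname{tr}(\hat A)>\max_{b\le B}\operatorname{tr}(\hat A_{nb})\}\to1$.*

The test is therefore consistent whenever $B$ is large enough to permit rejection at the chosen level. Part (a) is an instance of the known fact that convex ordered distributions with equal second moments coincide (see Shaked and Shanthikumar, 2007, Chapter 3, for $d=1$). The use of a coupling in (b) follows Chen and Samworth.

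## 4 Appendix

**Proof of Proposition 1.** Let $v$ be either a Lipschitz convex function or $\log f^*$. By (F1), for small $s>0$ we have $\int f^*e^{s|v|}<\infty$, and $f^*e^{-sv}$ is a positive multiple of a member of $\mathcal F$. (In the second case, $f^*e^{-sv}=(f^*)^{1-s}$.) Comparing the likelihood of this member with that of $f^*$ gives
$$
\int v\,dP\ \ge\ -\frac1s\log\int f^*e^{-sv}.
$$
The right-hand side tends to $\int vf^*$ as $s\downarrow0$. This proves (b) and the Lipschitz case of (a). The non-negative case follows from (F2) and monotone convergence. $\square$

**Proof of Theorem 2.** We use Theorem 4 and Proposition 5, which are proved independently below. Work on the event where $d_1(\mathbb P_n,P_0)\to0$ and $\hat\Sigma\to\Sigma$. It has probability one by (F4) and the strong law of large numbers.

By Theorem 4, $\hat f_n$ is eventually defined and $\int|\hat f_n-f^*|\to0$. By (F1) and Proposition 5, the first and second moments of $\hat f_n$ converge to those of $f^*$. Hence $\hat A\to A^*$, and so $\hat A^{1/2}\to(A^*)^{1/2}$. Taking expectations over $Z$ only,
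$$
\int|\tilde f_n-f^{**}|\le\int|\hat f_n-f^*|+\mathbb E\int\bigl|f^*(x-\hat A^{1/2}Z)-f^*\bigl(x-(A^*)^{1/2}Z\bigr)\bigr|\,dx .
$$
The last term tends to zero by the continuity of translation in $L_1$ and bounded convergence. Since $\tilde f_n$ is log-concave, Proposition 5 with $g_n=\tilde f_n$ and $g=f^{**}$ gives both conclusions. $\square$

**Proof of Proposition 3.** By (F2) and monotone convergence, we may assume that $w=\max(0,\ell_1,\ldots,\ell_m)$ with each $\ell_j$ affine. Discarding every $\ell_j$ that is negative throughout $K$ does not increase $w$ and does not change it on $K$. We may therefore assume that each $\ell_j$ is non-negative somewhere on $K$. If none remains, there is nothing to prove.

Let $\ell$ be the steepest of the $\ell_j$, with gradient $Lu$, where $L\ge0$ and $\|u\|=1$. Then $w$ is $L$-Lipschitz. Choose $y\in K$ with $\ell(y)\ge0$. Then $w(x)\ge L\{u^T(x-y)\}_+$ for all $x$, so $\int wf^*\ge Lc_K$. By Proposition 1(a),
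$$
\int w\,dQ\ \ge\ \int w\,dP-L\,d_1(P,Q)\ \ge\ \int wf^*-L\,d_1(P,Q)\ \ge\ \Bigl(1-\frac{d_1(P,Q)}{c_K}\Bigr)\int wf^* .
$$
Since $\int wf^*\ge\int_Kwf^*$, the result follows. $\square$

**Proof of Theorem 4.** Fix a compact set $K\subset U$ with $p=\int_Kf^*>0$. Let $g=f^*\mathbf 1_K/p$ and $t=t_n=p\{1-d_1(P,Q_n)/c_K\}$, so that $t\to p$. For large $n$ we have $0<t\le1$, and Proposition 3 reads
$$
\int w\,dQ_n\ \ge\ t\int wg. \tag{4.1}
$$
Taking $w$ to be the distance to a hyperplane shows that $Q_n\in\mathcal P_1$.

Let $f_n$ attain its maximum $M$ at $x_0$. Put $w=\log(M/f_n)$, and let $h_n$ be the density proportional to $f_n^t$, that is, $h_n=e^{-tw}/\int e^{-tw}$. Since $w$ is convex and $w(x_0)=0$,
$$
\int e^{-tw(x)}\,dx\ \le\ \int e^{-w(x_0+t(x-x_0))}\,dx=\frac1{t^dM}.
$$
As $w\ge0$, it follows that
$$
h_n\ \ge\ t^dMe^{-tw}\ \ge\ t^df_n. \tag{4.2}
$$
In particular, $\int|f_n-h_n|=2\int(f_n-h_n)_+\le2(1-t^d)$. The first inequality in (4.2), followed by (4.1), gives
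$$
\begin{aligned}
\int g\log\frac g{h_n}&\le\int g\log g-d\log t-\log M+t\int wg\\
&\le\int g\log g-d\log t-\int\log f_n\,dQ_n .
\end{aligned}\tag{4.3}
$$
The unknown maximum $M$ has cancelled.

To bound the last term, use (F1) and (F2) to write $f^*(x)\le e^{-a\|x\|+b}$ and $-\log f^*=\sup_j\ell_j$. The Lipschitz convex functions $v_m(x)=\max\{a\|x\|-b,\ell_1(x),\ldots,\ell_m(x)\}$ increase to $-\log f^*$, so $z_m=\int e^{-v_m}\to1$ by dominated convergence. The likelihood of $f_n$ under $Q_n$ is at least that of $e^{-v_m}/z_m\in\mathcal F$. Hence, by Proposition 1(b),
$$
\liminf_{n\to\infty}\int\log f_n\,dQ_n\ \ge\ -\int v_m\,dP-\log z_m\ \ge\ \int f^*\log f^*-\log z_m,
$$
and we may let $m\to\infty$.

Now pass from $f_n$ to $f^*$ by way of $h_n$ and $g$. Applying Pinsker's inequality to (4.3), and noting that $\int|g-f^*|=2(1-p)$, we obtain
$$
\limsup_{n\to\infty}\int|f_n-f^*|\le2(1-p^d)+\Bigl\{2\Bigl(\int g\log g-\int f^*\log f^*-d\log p\Bigr)\Bigr\}^{1/2}+2(1-p).
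$$
Let $K$ increase to $U$. Then $p\to1$ and $\int g\log g=p^{-1}\int_Kf^*\log f^*-\log p\to\int f^*\log f^*$, so the right-hand side tends to zero. $\square$

**Proof of Proposition 5.** Write $|\cdot|$ also for Lebesgue measure. Let $\epsilon_n=n^{-1}+(\int|g_n-g|)^{1/2}$. By Markov's inequality, the set $E_n=\{|g_n-g|>\epsilon_n\}$ has $|E_n|\le\epsilon_n$. Choose $\eta,\rho>0$ such that $S=\{y:\|y\|\le\rho,\ g(y)\ge2\eta\}$ has positive measure.

Suppose that $\lambda\in(0,1)$, $\epsilon_n\le\eta$ and $\{1+(1-\lambda)^{-d}\}\epsilon_n<|S|$. For each $x$, comparing measures shows that there is a $y\in S$ for which neither $y$ nor $\lambda x+(1-\lambda)y$ lies in $E_n$. Then $g_n(y)\ge\eta$, and the log-concavity of $g_n$ gives
$$
\eta^{1-\lambda}g_n(x)^\lambda\ \le\ \epsilon_n+\sup_{\|y\|\le\rho}g\bigl(\lambda x+(1-\lambda)y\bigr). \tag{4.4}
$$

Fix $a'$ with $\max(a,0)<a'<a_0$, and choose $R>0$ so large that $e^{-a_0(R-\rho)+b_0}\le\eta e^{-a'R}/2$. For $\|x\|\ge2R$, take $\lambda=R/\|x\|\le1/2$. There is an $n_0$, not depending on $x$, such that for $n\ge n_0$ inequality (4.4) holds with right-hand side at most $\eta e^{-a'R}$. Therefore
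$$
g_n(x)\le\eta e^{-a'\|x\|}\qquad\text{for }\|x\|\ge2R,\ n\ge n_0 .
$$
The region $\|x\|>r$ thus makes a contribution to either weighted norm that tends to zero as $r\to\infty$, uniformly in $n\ge n_0$. The weight is bounded on $\|x\|\le r$, so the first conclusion follows.

For the second, let $g$ be continuous. It remains to prove uniform convergence on compact sets, or equivalently that $g_n(x_n)\to g(x)$ whenever $x_n\to x$. Applying (4.4) at $x_n$, and letting first $n\to\infty$ and then $\lambda\uparrow1$, gives $\limsup g_n(x_n)\le g(x)$. For the reverse inequality, the ball of volume $3\epsilon_n$ centred at the origin contains a point $y_n$ such that neither $x_n+y_n$ nor $x_n-y_n$ lies in $E_n$. Since $y_n\to0$,
$$
g_n(x_n)\ \ge\ \min_\pm g_n(x_n\pm y_n)\ \ge\ \min_\pm g(x_n\pm y_n)-\epsilon_n\ \to\ g(x). \qquad\square
$$

**Proof of Corollary 6.** Let $P^*$ be the distribution whose density $f^*$ is the log-concave approximation to $P_0$.

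(a) If $P_0$ has a log-concave density, then $P^*=P_0$ by the non-negativity of Kullback–Leibler divergence. Conversely, suppose that $\tau(P_0)=0$. For $\theta\in\mathbb R^d$ and $\alpha\in\mathbb R$, both of the functions
$$
x\mapsto1+\tfrac12\|\theta\|^2\|x\|^2\pm\cos(\theta^Tx+\alpha)
$$
are convex and non-negative. Proposition 1(a) then gives $\int\cos(\theta^Tx+\alpha)\,d(P_0-P^*)(x)=0$. So $P_0$ and $P^*$ have the same characteristic function.

(b) By Theorem 4, Proposition 5 and the strong law, with probability one we have
$$
\operatorname{tr}(\hat A)\ge\tau(\mathbb P_n)\to\tau(P_0)\in(0,\infty]\qquad\text{and}\qquad\int\|x\|^2|\hat f_n(x)-f^*(x)|\,dx\to0 .
$$
Condition on a data sequence with these properties. Maximal coupling of $\hat f_n$ and $f^*$ pairs a bootstrap sample $X_1^*,\ldots,X_n^*$ with an independent and identically distributed sample $Y_1,\ldots,Y_n$ from $P^*$, in such a way that
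$$
\mathbb E\|X_i^*-Y_i\|^2\le2\int\|x\|^2|\hat f_n(x)-f^*(x)|\,dx\to0 .
$$
By (F4) and the triangle inequality, the empirical distribution $\mathbb Q_n$ of the bootstrap sample satisfies $d_2(\mathbb Q_n,P^*)\to0$ in probability.

Convergence in $d_2$ implies convergence in $d_1$ and convergence of $\int\|x\|^2$. Theorem 4 and Proposition 5 therefore show that $\tau$ is $d_2$-continuous at $P^*$, where it vanishes. Hence $\operatorname{tr}(\hat A_{nb})=\tau(\mathbb Q_n)+O_p(1/n)\to0$ in conditional probability for each $b$. A union bound over $b\le B$ and bounded convergence complete the proof. $\square$
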